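\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\Mgnb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Mgbm}{\overline{\mathcal{M}}_{g,1}}
\newcommand{\ud}{\underline{d}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\title{Divisor classes from abelian differentials via two degeneracy loci}
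\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mullane's formulas for the coupled partition divisors
and pinch partition divisors in $\Mgnb$, and for his two families of divisors
in $\Mgbm$. The first family comes from one determinant and all the others from
one application of Porteous' formula. A dimension count on smooth curves
controls the boundary. Two of the original boundary terms are corrected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a tuple of integers $\kappa=(k_1,\dots,k_N)$ with sum $2g-2$, the stratum
$\PPP(\kappa)\subset\mathcal{M}_{g,N}$ parameterises pointed complex curves
carrying a differential with divisor $\sum k_jp_j$. Forgetting the right number
of points turns a stratum into a divisor. Let $g\geq2$ and write
\[
\kappa=(d_1,\dots,d_n,m_1,\dots,m_l),\qquad m_k\geq1,
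\]
where $l=g-2$ if all $d_j\geq0$ and $l=g-1$ otherwise. The divisor $D^n_\kappa$
is the pushforward of $\overline{\PPP}(\kappa)$ to $\Mgnb$, divided by the
number of permutations of the last $l$ points that preserve $\kappa$. If all
entries are even, it splits into an odd and an even part according to the
parity of the theta characteristic $\frac12\sum k_jp_j$.

We reprove the three main theorems of Mullane~\cite{Mullane}, which give classes
of these divisors in $\Pic(\Mgnb)\otimes\QQ$. Put $d_S=\sum_{j\in S}d_j$ and let
$\varphi_j$ forget the $j$th point. Unless a range is indicated, a sum over the
$\delta_{i:S}$ contains each separating boundary divisor once, labelled so that
$1\notin S$.

\begin{thm}[Coupled partition divisors]\label{thm:coupled}
Let $\ud=(d_1,\dots,d_n)$ be non-zero integers with sum $0$. Put
$T=\sum d_j^2\psi_j-\sum d_S^2\delta_{i:S}$ and
\begin{align*}
\Theta_{\ud}&=2^{g-2}\Big(2^{g+1}\lambda+2^{g-1}T-2^{g-2}\delta_0
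 -\sum_{i=1}^g2^{g-i+1}(2^i-1)\delta_{i:\emptyset}\Big),\\
\Theta^{\odd}_{\ud}&=2^{g-2}\Big((2^g-1)(\lambda+\tfrac14T)-2^{g-3}\delta_0
 -\sum_{i=1}^g(2^i-1)(2^{g-i}+1)\delta_{i:\emptyset}\Big),\\
\Theta^{\even}_{\ud}&=2^{g-2}\Big((2^g+1)(\lambda+\tfrac14T)-2^{g-3}\delta_0
 -\sum_{i=1}^g(2^i-1)(2^{g-i}-1)\delta_{i:\emptyset}\Big).
\end{align*}
If $\ud$ is not a permutation of $(-1,1)$, $(-2,1,1)$ or $(-2,2)$, then
$D^n_{\ud,2^{g-1}}=\Theta_{\ud}$, and when all $d_j$ are even its odd and even
parts are $\Theta^{\odd}_{\ud}$ and $\Theta^{\even}_{\ud}$. Further,
\begin{gather*}
D^2_{1,1,2^{g-2}}=\tfrac12\Theta_{-1,1},\qquad
D^3_{-2,1,1,2^{g-1}}=\Theta_{-2,1,1}-\varphi_1^*D^2_{1,1,2^{g-2}},\\
D^{2,\odd}_{-2,2,2^{g-1}}=\varphi_2^*D^{1,\odd}_{2^{g-1}},\qquad
D^{2,\even}_{-2,2,2^{g-1}}=\Theta^{\even}_{-2,2}-\varphi_1^*D^{1,\even}_{2^{g-1}}.
\end{gather*}
These four classes are written out at the end of Section~\ref{sec:coupled}.
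\end{thm}

\begin{thm}[Pinch partition divisors]\label{thm:pinch}
Write $s=d_S$. If $g\geq3$, all $d_j\geq0$ and $\sum d_j=g-1$, then
\begin{gather*}
D^n_{\ud,1^{g-3},2}=-4(g-7)\lambda+\sum_j\big(2g(d_j+1)-3d_j-5\big)d_j\psi_j
 -2\delta_0+\sum_{d_S<i}c_{i:S}\delta_{i:S},\\
c_{i:S}=(3-2g)s^2+(4gi+2g-10i+1)s-2gi^2+7i^2-2gi-i-2.
\end{gather*}
Now let $\sum d_j=g-2$ and $d_2,\dots,d_n\geq0$. If $d_1\leq-3$, then
\begin{gather*}
D^n_{\ud,1^{g-2},2}=(26-4g)\lambda+\sum_j2d_j\big((g-1)d_j+g-2\big)\psi_j
 -2\delta_0+\sum c_{i:S}\delta_{i:S},\\
c_{i:S}=\begin{cases}
(2-2g)s^2+2(2gi+g-4i+1)s-2(gi^2+gi-3i^2+i+1)&s<i,\\
(2-2g)s^2+2(2gi-g-4i+2)s-2(gi^2-3i^2-gi+4i)&s\geq i.
\end{cases}
\end{gather*}
If $d_1=-2$, then
\begin{gather*}
D^n_{\ud,1^{g-2},2}=(27-4g)\lambda+4g\psi_1
 +\sum_{j>1}\tfrac12\big(4g(d_j+1)-5d_j-9\big)d_j\psi_j
 -2\delta_0+\sum c_{i:S}\delta_{i:S},\\
2c_{i:S}=\begin{cases}
(5-4g)s^2+(8gi+4g-18i+3)s-4gi^2-4gi+13i^2-3i-4&s<i,\\
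(5-4g)s^2+(8gi-4g-18i+9)s-4gi^2+4gi+13i^2-17i&s\geq i.
\end{cases}
\end{gather*}
\end{thm}

\begin{thm}[Divisors in $\Mgbm$]\label{thm:one}
Write a class as $c_\psi\psi+c_\lambda\lambda+\sum_{i=0}^{g-1}c_i\delta_i$, with
$\delta_i=\delta_{i:\{1\}}$ for $i>0$, and put $u=g-i$. For $g\geq3$ and
$1\leq k\leq g-1$, the divisor $D^1_{g-k,m,1^{g-3}}$ with $m=k+1$ has
\begin{align*}
c_\psi&=\tfrac12m(g-k)\big(mg^2-(k^2+k+1)g-2\big),\\
c_\lambda&=\tfrac12m(4-2g+10k-2gk+11k^2+3k^3),\qquad c_0=\tfrac16(m^2-m^4),\\
c_i&=\begin{cases}
-\frac12m\big(miu(u+1)+(u-k)(mu^2-(k^2+k+1)u-2)\big)&1\leq i\leq g-k,\\
-\frac12mu\big(u(mg-2k^2-5k-4)+mg+m^3-1\big)&g-k<i\leq g-1.
\end{cases}
\end{align*}
For $h\geq2$, the divisor $D^1_{-h,m,1^{g-2}}$ with $m=g+h$ has
\begin{align*}
c_\psi&=\tfrac12g\big(m^2h^2-(g+1)^2\big),\\
c_\lambda&=\tfrac12(m+1)\big(3m^3-m^2-2m+2-2g(m-1)\big),\qquad
 c_0=\tfrac16(m^2-m^4),\\
c_i&=-\tfrac12u\big(m^2(h^2+i(g+2h+1))-(g+1)(u+1)\big),\qquad 1\leq i\leq g-1.
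\end{align*}
\end{thm}

Up to rearrangement these are the formulas of~\cite{Mullane}, with two
exceptions. One range of summation in Theorem~\ref{thm:coupled} and the last
coefficient in Theorem~\ref{thm:one} are incorrect as printed in the arXiv
version of that paper. Section~\ref{sec:appendix} explains both corrections.

Mullane determines the coefficients by pulling back along a series of gluing
maps. For each map he finds the components of the pullback from the
compactification of the strata~\cite{BCGGM}, and their multiplicities from
de Jonqui\`eres' formula or a count in the Picard variety. The calculation
starts from known classes, among them those of Diaz~\cite{Diaz} and
Farkas~\cite{Farkas}. General algorithms for the classes of strata and of their
spin parts are now also available~\cite{Sauvaget,HPS}, and rest on
considerably more theory.

Here all coefficients of a divisor are found at once. A differential whose
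unmarked zeros are double is the square of a section of a line bundle of degree
$g-1$, so it is detected by a determinant (Section~\ref{sec:coupled}). A
differential with one unmarked zero of order $m$ is detected by a map from a
bundle of rank $m-1$ to a bundle of rank $m$. This gives a single formula,
Proposition~\ref{prop:main}, containing Theorems~\ref{thm:pinch}
and~\ref{thm:one}. Only general curves with one node have to be examined, and
Lemma~\ref{lem:general} governs all of them. We need no compactification of the
strata, no classification of their components and no enumerative formula on a
fixed curve. The classes of Logan and of Teixidor i Bigas, both also used
in~\cite{Mullane}, enter only to subtract an extra component that appears when
a zero cancels the only pole.

Several of the ideas have earlier sources. Pullbacks of the theta divisor were
computed by M\"uller~\cite{Muller}, Grushevsky and Zakharov~\cite{GZ}, and Kass
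and Pagani~\cite{KP}, and equation~\eqref{eq:chiodo} is the degree one case of
Chiodo's formula~\cite{Chiodo}. Modifying a bundle along singular fibres before
applying Porteous' formula is the approach of Esteves~\cite{Esteves} and
Ran~\cite{Ran} to the hyperelliptic locus. Our bases at a separating node are
the adapted bases of Eisenbud and Harris~\cite{EH}, and the vanishing of a
residue that we use there is the elementary half of the global residue
condition of~\cite{BCGGM}. The contribution $\binom{m+1}{4}$ of a
non-separating node is an automatic degeneracy in the sense of Patel and
Swaminathan~\cite{PS}. The multiplicity in Lemma~\ref{lem:mult} is the simplest
instance of the weights of Farkas and Pandharipande~\cite{FP}, which Holmes and
Schmitt~\cite{HS} identified as lengths. Its proof uses an infinitesimal form of
the breaking up of a zero in~\cite{KZ}. What we need from the works in this
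paragraph is proved below. For related formulas in families of smooth curves
see Rajan~\cite{Rajan}.

\section{Preliminaries}

\subsection{Strata of abelian differentials}
In genus $\gamma$, give $\PPP(k_1,\dots,k_N)$ the scheme structure defined by
the equation $\sum k_jp_j\sim K$ in the relative Picard scheme. We use two
standard facts.
\begin{itemize}
\item The stratum is smooth, of dimension $2\gamma-2+N$ if all $k_j\geq0$ and
$2\gamma-3+N$ otherwise (\cite{Polishchuk}, \cite[Proposition 1.2]{Schmitt}).
\item The periods on $H_1(C\setminus\text{poles},\text{zeros})$ are local
coordinates on the corresponding space of differentials
\cite[Corollary 2.3]{BCGGMk}. In particular, the vanishing of the sum of the
residues at a non-empty proper subset of the poles has codimension at least one.
\end{itemize}

\begin{lem}\label{lem:general}
Fix integers $k_j$ and let $(C,p_1,\dots,p_N)\in\mathcal{M}_{\gamma,N}$ be
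general. Suppose that a differential $\omega$ has divisor $\sum k_jp_j+F$, where
$F\geq0$ is supported at $f$ distinct points. Then
\begin{enumerate}
\item[(a)] $f\geq\gamma-1$;
\item[(b)] $f\geq\gamma$ if some $k_j<0$;
\item[(c)] $f\geq\gamma+1$ if the residues of $\omega$ sum to zero over a
non-empty proper subset of $\{p_j:k_j<0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f'$ of the $f$ points be unmarked. Then $\omega$ lies in a stratum with
$N+f'$ points that dominates $\mathcal{M}_{\gamma,N}$. Comparing dimensions
gives $f'\geq\gamma-1$, and $f'\geq\gamma$ if $\omega$ has a pole. A point with
$k_j<0$ is a pole unless it lies in $F$. This proves (a) and (b), and also (c)
when $f'<f$. If $f'=f$, the poles are exactly the $p_j$ with $k_j<0$, and the
condition in (c) lowers the dimension once more.
\end{proof}

If $\mu$ denotes the largest multiplicity in $F$, with $\mu=1$ for $F=0$, then
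$f\leq\deg F-(\mu-1)$.

Return to $\kappa=(\ud,m_1,\dots,m_l)$ and put $P=\sum d_jp_j$. In the $l$th
fibre power of the universal curve over $\Mgn$, let $\cA_\kappa$ be the locus
$P+\sum m_kq_k\sim K$ with its natural scheme structure. The points $q_k$ may
now meet each other and the $p_j$.

\begin{lem}\label{lem:mult}
We have $\dim\cA_\kappa\leq3g-4+n$. The components of this dimension are those
of $\PPP(\kappa)$, with multiplicity one, together with the following. If $\ud$
has exactly one negative entry, say $d_1=-h$, then for each $k$ with $m_k\geq h$
the holomorphic stratum $\{q_k=p_1\}$ occurs with multiplicity $m_k-h+1$.
\end{lem}

\begin{proof}
Decompose $\cA_\kappa$ into strata according to which points coincide. Each
coincidence lowers the dimension by one, and one dimension is regained if all
poles disappear. This gives the list of components, and $\PPP(\kappa)$ is
reduced.

Put $m=m_k$ and $e=m-h\geq0$. Choose a fibre coordinate $w$ with $p_1=\{w=0\}$
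and $q_k=\{w=z\}$. Near a general point of the extra component, $z=0$ cuts out a
stratum, which is reduced. The multiplicity is therefore the order of nilpotence
of $z$. The differential over $\cA_\kappa$ is a unit times $(w-z)^mw^{-h}dw$, so
its residue is a unit times $z^{e+1}$. As there is no other pole, $z^{e+1}=0$.

To see that $z^e\neq0$, take any point of the stratum and write its differential
as $v^edv$ near $p_1$. Over $\CC[z]/(z^{e+1})$ the form $(w-z)^mw^{-h}dw$ has no
residue. On a punctured disc it therefore has a primitive $v(w)^{e+1}/(e+1)$
with $v(w)\equiv w$ modulo $z$. Gluing the $w$-disc to $C\setminus\{p_1\}$ by
$v=v(w)$ gives a $\CC[z]/(z^{e+1})$-point of $\cA_\kappa$ through the given
point, on which $z^e\neq0$.
\end{proof}

Define $\hD_\kappa$ in the same way as $D^n_\kappa$, but from the
$(3g-4+n)$-dimensional cycle of $\cA_\kappa$. In the situation of
Lemma~\ref{lem:mult},
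\begin{equation}\label{eq:hat}
\begin{aligned}
\hD_{\ud,2^{g-1}}&=D^n_{\ud,2^{g-1}}+(3-h)D^n_{2-h,d_2,\dots,d_n,2^{g-2}}
 &&\text{if }h\leq2,\\
\hD_{\ud,m,1^{g-2}}&=D^n_{\ud,m,1^{g-2}}+(m-h+1)D^n_{m-h,d_2,\dots,d_n,1^{g-2}}
 &&\text{if }2\leq h\leq m.
\end{aligned}
\end{equation}
In every other case considered below, $\hD_\kappa=D^n_\kappa$. An entry $0$
amounts to a pullback under the map forgetting that point.

\begin{rem}\label{rem:det}
Suppose that the kernel of a map of vector bundles computes $H^0$ of a family of
line bundles after any base change. The projectivised kernel is then the scheme
of effective divisors of these line bundles \cite[IV.3]{ACGH}. It maps
isomorphically to the degeneracy scheme wherever the kernel is a line. In both
of our applications this scheme of divisors is $\cA_\kappa$ with the points of
equal weight unordered, and all components of the degeneracy scheme have
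dimension at least $3g-4+n$. By Lemma~\ref{lem:mult} they have exactly this
dimension, and on each of them the kernel is generically a line and the $q_k$
are generically distinct. Hence the degeneracy scheme pushes forward to
$\hD_\kappa$ on $\Mgn$.
\end{rem}

\subsection{Divisor theory on $\Mgnb$}\label{sec:divisors}
Numerical and rational equivalence of $\QQ$-divisors agree on $\Mgnb$, so a
class is determined by its degrees on general complete intersection curves.
Such a curve avoids any given locus of codimension two and crosses the boundary
transversally at general points. We fix a smooth finite cover $B$ of one,
carrying a family $\pi:X\to B$, and pass to further covers when convenient. A
divisor class and its degree on $B$ are denoted by the same symbol.

Near a singular fibre the family is pulled back from a disc with coordinate $t$
transverse to the boundary, and the unique node $o$ has equation $xy=t$. Local
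constructions are made over this disc and then pulled back. A fibre in
$\Delta_{i:S}$ is written $Y\cup Z$, where $p_1\in Z$ and $Y=\{y=0\}$ has genus
$i$ and the markings in $S$. Let $Y_{i:S}$ be the Cartier divisor on $X$ formed
by the pullbacks of all these components $Y$. With $K=\omega_\pi$, Mumford's
formula and adjunction give
\begin{equation}\label{eq:int}
\begin{gathered}
K^2=12\lambda-\delta_0-\sum\delta_{i:S},\qquad K\cdot P=\sum d_j\psi_j,\qquad
P^2=-\sum d_j^2\psi_j,\\
K\cdot Y_{i:S}=(2i-1)\delta_{i:S},\qquad P\cdot Y_{i:S}=d_S\delta_{i:S},\qquad
Y_{i:S}^2=-\delta_{i:S}.
\end{gathered}
\end{equation}
For a line bundle $M$ on $X$, or on a semistable model of $X$, Riemann--Roch
reads
\begin{equation}\label{eq:rr}
\deg R\pi_*M=\lambda+\tfrac12M\cdot(M-K).
\end{equation}
Recall also that $\varphi_j^*$ fixes $\lambda$ and $\delta_0$, that
$\varphi_j^*\psi_k=\psi_k-\delta_{0:\{j,k\}}$, and that
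$\varphi_j^*\delta_{i:S}=\delta_{i:S}+\delta_{i:S\cup\{j\}}$.

\subsection{Degeneration of square roots and spin structures}\label{sec:spin}
We use the following description of limits of square roots~\cite{Cornalba,CCC}.
Let $M$ be a line bundle on $X$ of even degree on each component of each fibre.
After a base change, its $4^g$ square roots on the generic fibre are defined and
extend as follows.
\begin{itemize}
\item At a fibre $Y\cup Z$ they all extend to square roots of $M$, and
correspond bijectively to the pairs of square roots of $M|_Y$ and $M|_Z$. A
theta characteristic gives a pair of theta characteristics, and its parity is
the sum of their parities.
\item At an irreducible nodal fibre, $2^{2g-1}$ of them extend to square roots
of $M$. For theta characteristics, half of these are odd. The other $2^{2g-1}$
extend to square roots of $M(-R)$ on the blow-up of $(x,y,\sqrt t)$, where $R$
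is the exceptional divisor. They have degree one on the exceptional curve, and
$R^2=-\ord t$.
\end{itemize}
A smooth curve of genus $\gamma$ has $2^{\gamma-1}(2^\gamma-1)$ odd and
$2^{\gamma-1}(2^\gamma+1)$ even theta characteristics.

\subsection{Two known divisor classes}\label{sec:known}
For any $\ud$ put
\[
\Lambda_{\ud}=-\lambda+\sum_j\frac{d_j(d_j+1)}2\psi_j
 -\sum\binom{|i-d_S|+1}{2}\delta_{i:S}.
\]
If all $d_j\geq0$ and $\sum d_j=g$, then $D^n_{\ud,1^{g-2}}$ is the closure of
the locus $h^0(P)\geq2$, and its class is $\Lambda_{\ud}$ (Logan~\cite{Logan};
see also~\cite{Muller}). For $n=1$ this is Cukierman's class of the Weierstrass
divisor $W$~\cite{Cukierman}. The divisor $D^{1,\even}_{2^{g-1}}$ is the pullback
of the theta-null divisor, so by Teixidor i Bigas~\cite{Teixidor}
\begin{equation}\label{eq:null}
D^{1,\even}_{2^{g-1}}=2^{g-3}\Big((2^g+1)\lambda-2^{g-3}\delta_0
 -\sum_{i=1}^{g-1}(2^i-1)(2^{g-i}-1)\delta_i\Big).
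\end{equation}
For $g=2$ both sides vanish.

\section{Coupled partition divisors in $\Mgnb$}\label{sec:coupled}

In this section the $d_j$ are non-zero and have sum $0$.

\begin{prop}\label{prop:theta}
We have $\hD_{\ud,2^{g-1}}=\Theta_{\ud}$. If all $d_j$ are even, the same holds
for the odd and even parts.
\end{prop}

\begin{proof}
The line bundle $M=K\big(-P+\sum(1-d_S)Y_{i:S}\big)$ has degree $2g-2$ on the
fibres and $2i-2$ on $Y$. Let $\eta$ be one of its square roots, extended as in
Section~\ref{sec:spin}. Since $\eta$ has Euler characteristic zero on the
fibres, $(\det R\pi_*\eta)^{-1}$ has a canonical section $\theta_\eta$, which
vanishes exactly where $h^0(\eta)>0$. By Remark~\ref{rem:det}, the zeros of all
the $\theta_\eta$ at smooth fibres add up to $\hD_{\ud,2^{g-1}}$. By
\eqref{eq:int} and \eqref{eq:rr}, the total number of zeros of $\theta_\eta$ is
\begin{equation}\label{eq:chiodo}
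-\lambda+\tfrac18\big(K^2-(2\eta-K)^2\big)
 =\tfrac12\lambda+\tfrac18T-\tfrac18\delta_0(\eta),
\end{equation}
where $\delta_0(\eta)$ is the contribution to $\delta_0$ of the nodes that are
not blown up. It remains to find the zeros at singular fibres.

\emph{A non-separating node.} Let $C$ be the normalisation, of genus $g-1$, with
$o_1,o_2$ above the node. If the node is blown up, $\eta|_C$ is a square root of
$K_C(-P)$ of degree $g-2$ and has no sections by Lemma~\ref{lem:general}(b). A
section of $\eta$ then has two zeros on the exceptional curve, so it is zero. If
the node is not blown up, the square of a non-zero section is a differential on
$C$ with divisor $P-o_1-o_2+2E$, where $\deg E=g-1$, and with opposite residues
at $o_1$ and $o_2$. This contradicts Lemma~\ref{lem:general}(c). So
$\theta_\eta$ does not vanish.

\emph{A separating node.} Put $\eta_Y=\eta|_Y$ and $\eta_Z=\eta|_Z(-o)$. These
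have degrees $i-1$ and $g-i-1$, and
\[
\eta_Y^2=K_Y(-P|_Y+d_So),\qquad \eta_Z^2=K_Z(-P|_Z-d_So).
\]
A non-zero divisor of degree zero has a negative coefficient. So by
Lemma~\ref{lem:general}(b), $\eta_Z$ has no cohomology, and neither has $\eta_Y$
unless $S=\emptyset$. In particular, restriction gives
$H^0(Y\cup Z,\eta)\cong H^0(\eta_Y)$. If $S=\emptyset$, then $\eta_Y$ is a theta
characteristic with $h^0(\eta_Y(-o))=0$, by Lemma~\ref{lem:general}(a). Thus
$\theta_\eta$ vanishes exactly when $S=\emptyset$ and $\eta_Y$ is odd. In that
case $H^0(Y\cup Z,\eta)$ is spanned by a section $s_0$ with $s_0(o)\neq0$.

We claim that $\theta_\eta$ is then a unit times $t$. Let $H$ be a sufficiently
ample sum of disjoint local sections of $\pi$, away from $o$ and the $p_j$. Then
$\theta_\eta$ is the determinant of $\pi_*\eta(H)\to\pi_*(\eta(H)|_H)$, a map of
corank one at $t=0$. If $t^2$ divides $\theta_\eta$, the Smith normal form
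extends $s_0$ to a section $s$ of $\eta(H)$ with polar parts $O(t^2)$. Locally
$\eta^2=K(-P+Y)$, so $ts^2$ is a relative differential whose only poles near $Y$
lie along $H$, with residues $O(t^2)$. By Stokes' theorem its period on the
vanishing cycle is $O(t^2)$. Dividing by $t$ and letting $t\to0$, we find that
$s_0^2|_Z$ has no residue at $o$. Its divisor is $P-2o+2E$ with $\deg E=g-i$,
contrary to Lemma~\ref{lem:general}(c). This proves the claim.

Now sum \eqref{eq:chiodo} over all $\eta$ and remove these zeros:
\[
\hD_{\ud,2^{g-1}}=4^g\big(\tfrac12\lambda+\tfrac18T\big)-\tfrac18\,2^{2g-1}\delta_0
 -\sum_{i=1}^g2^{i-1}(2^i-1)\,4^{g-i}\delta_{i:\emptyset}=\Theta_{\ud}.
\]
If all $d_j$ are even, we may sum only over those $\eta$ for which $\eta(P/2)$
has a given parity. By Section~\ref{sec:spin}, the numbers $4^g$, $2^{2g-1}$ and
$4^{g-i}$ become $2^{g-1}(2^g\pm1)$, $2^{2g-2}$ and $2^{g-i-1}(2^{g-i}\mp1)$,
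with the upper signs in the even case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupled}]
The correction in \eqref{eq:hat} occurs only for $\ud=(-1,1)$, $(-2,1,1)$ and
$(-2,2)$, and it respects parity. For $\ud=(-1,1)$ the stratum
$\PPP(\ud,2^{g-1})$ is empty by the residue theorem. So
Proposition~\ref{prop:theta} gives every assertion except the one about
$D^{2,\odd}_{-2,2,2^{g-1}}$.

For this, write $\eta=\vartheta(p_1-p_2)$ with $\vartheta$ an odd theta
characteristic. The divisor $\{h^0(\eta)>0\}$ on the odd spin cover of
$\mathcal{M}_{g,2}$ is reduced by Lemma~\ref{lem:mult}. At its generic points
$h^0(\eta)=1$, so $h^0(\vartheta)\leq2$, and hence $h^0(\vartheta)=1$. Let $G_j$
be the locus where the section of $\vartheta$ vanishes at $p_j$. By
Riemann--Roch, $h^0(\vartheta(p_1))$ is $2$ on $G_1$ and $1$ off it, so the
divisor is $G_1+G_2$. The part $G_2$ is where the section of $\eta$ vanishes at
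$p_1$, and it pushes forward to the correction term
$\varphi_1^*D^{1,\odd}_{2^{g-1}}$. Hence $G_1$ pushes forward to
$D^{2,\odd}_{-2,2,2^{g-1}}$, and by symmetry this equals
$\varphi_2^*D^{1,\odd}_{2^{g-1}}$.
\end{proof}

The proof shows that
$\Theta^{\odd}_{-2,2}=(\varphi_1^*+\varphi_2^*)D^{1,\odd}_{2^{g-1}}$. On
$\Delta_{0:\{1,2\}}\cong\Mgbm$ the class $T$ restricts to $0$ and
$\delta_{g:\emptyset}$ to $-\psi$, so we recover Farkas' class~\cite{Farkas}
\[
D^{1,\odd}_{2^{g-1}}=2^{g-3}\Big((2^g-1)(\lambda+2\psi)-2^{g-3}\delta_0
 -\sum_{i=1}^{g-1}(2^i+1)(2^{g-i}-1)\delta_i\Big).
\]
With this and \eqref{eq:null}, the last four classes of
Theorem~\ref{thm:coupled} become
{\small
\begin{align*}
D^2_{1,1,2^{g-2}}=2^{g-3}\Big(&2^{g+1}\lambda+2^{g-1}(\psi_1+\psi_2)-2^{g-2}\delta_0
 -\sum_{i=0}^{g-1}2^{i+1}(2^{g-i}-1)\delta_{i:\{1,2\}}
 -2^{g-1}\sum_{i=1}^{g-1}\delta_{i:\{1\}}\Big),\\
D^3_{-2,1,1,2^{g-1}}=2^{g-3}\Big(&2^{g+1}\lambda+2^{g+2}\psi_1+2^{g-1}(\psi_2+\psi_3)
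 -2^{g-2}\delta_0-\sum_{i=0}^{g-1}2^{i+1}(2^{g-i}-1)\delta_{i:\{1,2,3\}}\\
 &-\sum_{i=0}^{g-1}2^{i+1}(2^{g-i}+1)\delta_{i:\{2,3\}}
 -2^{g-1}\sum_{i=0}^{g-1}(\delta_{i:\{1,2\}}+\delta_{i:\{1,3\}})\Big),\\
D^{2,\odd}_{-2,2,2^{g-1}}=2^{g-3}\Big(&(2^g-1)(\lambda+2\psi_1)-2^{g-3}\delta_0\\
 &-\sum_{i=0}^{g-1}(2^i+1)(2^{g-i}-1)\delta_{i:\{1,2\}}
 -\sum_{i=1}^{g-1}(2^i-1)(2^{g-i}+1)\delta_{i:\{2\}}\Big),\\
D^{2,\even}_{-2,2,2^{g-1}}=2^{g-3}\Big(&(2^g+1)(\lambda+2\psi_1+2\psi_2)-2^{g-3}\delta_0\\
 &-\sum_{i=0}^{g-1}(2^i-1)(2^{g-i}-1)\delta_{i:\{1,2\}}
 -\sum_{i=1}^{g-1}(2^i+1)(2^{g-i}+1)\delta_{i:\{2\}}\Big).
\end{align*}}
The sum of the last two is $D^2_{-2,2,2^{g-1}}$.

\section{Divisors with one unmarked multiple zero}\label{sec:multiple}

Fix $m=r+1\geq2$ and $d_2,\dots,d_n\geq0$. We treat two cases together:
\begin{center}
\begin{tabular}{llll}
holomorphic: & $\epsilon=2$, & $d_1\geq0$ and $g\geq3$, & $\sum d_j=g-r$;\\
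meromorphic: & $\epsilon=1$, & $d_1=-h\leq-2$, & $\sum d_j=g-r-1$.
\end{tabular}
\end{center}
For each $\Delta_{i:S}$ with $1\notin S$, put $u=i-d_S$. Let $A(u)$ be the set
of $r$ integers obtained from $\{u-r,\dots,u\}$ by deleting the one nearest to
zero, and let $\sigma(u)$ be their sum.

\begin{prop}\label{prop:main}
In both cases,
\begin{align*}
\hD_{\ud,m,1^{g-1-\epsilon}}={}&m(mg-\epsilon)\Lambda_{\ud}
 +\frac{m(m^2-1)(3m+2)}2\lambda-\binom m2\sum_jd_j(d_j+m+1)\psi_j\\
&+\frac{m^2-m^4}6\delta_0
 +\sum\Big(m(mi-1)\sigma(u)+\binom m2(u-m)(u+1)\Big)\delta_{i:S}.
\end{align*}
\end{prop}

\subsection{The bundle of differentials}
Put $L=K(-P)$. We are looking for sections of $L$ with a zero of order $m$.

On a smooth curve, Riemann--Roch gives $h^0(L)=r$ unless there is a non-constant
function $\phi$ with $(\phi)\geq-P$. This happens in codimension at least two.
Indeed, if $\phi$ has degree $e$ and $k$ distinct poles, then $d\phi$ has
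$2g-2+e+k$ zeros, and the critical values determine $(C,\phi)$ up to finitely
many choices. In the holomorphic case we may scale and translate $\phi$, and
$n-k$ marked points remain free. This leaves at most $2g-4+e+n$ parameters, with
$e\leq g-r$. In the meromorphic case at least $h-1$ of the zeros lie at
$p_1\in\phi^{-1}(0)$, we may scale $\phi$, and $n-k-1$ points remain free. This
leaves at most $2g-3+e-h+n$ parameters, with $e-h\leq g-r-1$. Both counts are at
most $3g-5+n$.

We may therefore assume that $h^0(L)=r$ on all smooth fibres of $X$. Let $V$ be
the rank $r$ bundle on $B$ of sections of $L$ that are allowed arbitrary poles
along the components $Y$. It equals $\pi_*L$ away from the reducible fibres.

\begin{defn}
Consider a singular fibre of a semistable model of $X$, all of whose nodes have
an equation $xy=\tau$ for the same function $\tau$ on the base. A local basis of
$V$ is \emph{good} if the following hold.
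\begin{enumerate}
\item[(i)] At each node, each basis element is a monomial $x^by^{b'}$ times a
generator of $L$, and the $r$ \emph{slopes} $b-b'$ are distinct.
\item[(ii)] On each component, the leading terms in $\tau$ of the basis elements
are linearly independent. No non-zero combination of them vanishes to order $m$,
as a section of $L$, at a point other than a node.
\end{enumerate}
\end{defn}

\subsection{A separating node}

\begin{lem}\label{lem:sep}
At a fibre in $\Delta_{i:S}$ there is a good basis $(e_a)_{a\in A(u)}$ in which
$e_a$ is a unit times $y^{-a}\,dy/y$ at the node.
\end{lem}

\begin{proof}
Consider differentials on $Y$ or $Z$ with no residue at $o$ and with divisor
\[
P|_Y+(a-1)o+F\qquad\text{or}\qquad P|_Z-(a+1)o+F
\]
respectively, where $F\geq0$ does not contain $o$. Call $a$ the \emph{exponent}.
It is non-zero because there is no residue. On $Y$ we have $\deg F=i-1+u-a$, and
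on $Z$ we have $\deg F=(g-i)+1-\epsilon+a-u+r$. If $\mu$ is the largest
multiplicity in $F$, Lemma~\ref{lem:general} gives
\begin{align}
a+(\mu-1)&\leq u&&\text{on $Y$, strictly if $a<0$},\label{eq:Y}\\
a-(\mu-1)&\geq u-r&&\text{on $Z$, strictly if $a>0$}.\label{eq:Z}
\end{align}
Part (c) of that lemma is needed for strictness in the meromorphic case of
\eqref{eq:Z}. For $\mu=1$, the non-zero integers satisfying both conditions are
the elements $a_1<\dots<a_r$ of $A(u)$. They are the $r$ largest non-zero
solutions of \eqref{eq:Y} and the $r$ smallest of \eqref{eq:Z}.

Among the sections of $L$ on the generic fibre, those regular along $Z$ form the
lattice $V$, and those regular along $Y$ form a second lattice. By the theory of
elementary divisors there are a basis $s_1,\dots,s_r$ of the first and integers
$\alpha_1\leq\dots\leq\alpha_r$ such that the $t^{\alpha_k}s_k$ are a basis of
the second. The $s_k|_Z$ are linearly independent, and so are the
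$t^{\alpha_k}s_k|_Y$. None has a residue at $o$, since the vanishing cycle
bounds a surface without poles. Near $o$,
\[
s_k=y^{-\alpha_k}f_k\frac{dy}y,\qquad
t^{\alpha_k}s_k=-x^{\alpha_k}f_k\frac{dx}x,
\]
with $f_k$ regular. On $Z$, the span of the first $k$ sections has $k$ distinct
exponents, all at most $\alpha_k$, so $a_k\leq\alpha_k$. On $Y$, the span of the
last $r-k+1$ has $r-k+1$ distinct exponents, all at least $\alpha_k$, so
$\alpha_k\leq a_k$. Hence $\alpha_k=a_k$. The exponent $a_k$ must then occur in
the first of these spans, which forces $f_k(o)\neq0$. Setting $e_{a_k}=s_k$
proves (i).

All exponents that occur lie in $A(u)$. If $\mu\geq r+1$ on $Y$, then
\eqref{eq:Y} gives $a\leq u-r$, strictly if $a<0$, and no element of $A(u)$
satisfies this. The same argument with \eqref{eq:Z} applies on $Z$. This
proves (ii).
\end{proof}

\subsection{A non-separating node}

\begin{lem}\label{lem:nonsep}
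On an irreducible nodal fibre, $h^0(L)=r$. Put $t=\tau^r$ and resolve the node
by a chain of $r-1$ rational curves. There is a good basis whose slopes at the
$k$th node of the chain, for $0\leq k\leq r-1$, are $-k,\dots,r-1-k$.
\end{lem}

\begin{proof}
Let a non-zero section of $L$ on the fibre vanish to orders $a$ and $b$ on the
two branches. Either $a=b=0$ or both are positive. On the normalisation we get a
differential with divisor $P+(a-1)o_1+(b-1)o_2+F$ and opposite residues at $o_1$
and $o_2$, where $\deg F=g-\epsilon+r-a-b$. Lemma~\ref{lem:general} gives
\begin{equation}\label{eq:irr}
a+b+(\mu-1)\leq r,\qquad\text{strictly if }a=b=0.
\end{equation}
Thus $\mu\leq r$ and $0\leq a\leq r-1$. So $h^0(L)\leq r$, with equality by
semicontinuity, and some local section $e_0$ of $V$ is non-zero at the node.

A local section of $V$ has a unique expansion
$(c_0+\sum_{j>0}c_jx^j+\sum_{j>0}c_{-j}y^j)\,dx/x$, where the $c_j$ are
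functions of $t$. For $1\leq a\leq r-1$, the $r-1$ linear equations $c_j=0$ with
$a-r<j<a$ have a solution $e_a$ not divisible by $t$. By \eqref{eq:irr} its
orders on the branches are exactly $a$ and $r-a$. So $e_0,\dots,e_{r-1}$ is a
basis, and
\[
e_a=(\beta_ax^a+\beta'_ay^{r-a})\,dx/x\qquad\text{with $\beta_a,\beta'_a$ units.}
\]
The $k$th node has coordinates $x/\tau^k$ and $\tau^{k+1}/x$, and
$y^{r-a}/x^a=(\tau^{r-a}/x)^r$. So at this node $e_a$ is a unit times
$x^a\,dx/x$ if $a<r-k$, and a unit times $y^{r-a}\,dx/x$ otherwise. The slopes
are $a$ and $a-r$ respectively, as claimed.

On the $k$th rational curve, with coordinate $\xi=x/\tau^k$, the leading terms
are, up to scalars, the $\xi^j$ with $-k<j<r-k$ and one binomial
$\xi^{r-k}+c\,\xi^{-k}$. They are independent. A combination of them is
$\xi^{-k}$ times a polynomial of degree at most $r$, so it has no zero of order
$m$ in $\CC^*$. On the remaining component, (ii) is the inequality $\mu\leq r$.
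\end{proof}

\subsection{The degree of $V$}

\begin{lem}\label{lem:degree}
We have $\deg V=-\Lambda_{\ud}$.
\end{lem}

\begin{proof}
First let $d_1$ be very negative, so that in particular $r\geq g$. Put
$b=\min(u,0)$ and $M=L(\sum b\,Y_{i:S})$. Sections of $M|_Y$ are differentials
of exponent at least $b$, so \eqref{eq:Y} gives
$h^0(M|_Y)\leq\max(u,0)=\chi(M|_Y)$. As $M$ has very large degree on all other
components of fibres, $R^1\pi_*M=0$. By \eqref{eq:int} and \eqref{eq:rr},
\[
\deg\pi_*M=\lambda-\sum_j\frac{d_j(d_j+1)}2\psi_j
 +\sum_{u\leq0}\binom{|u|+1}2\delta_{i:S}.
\]
By Lemma~\ref{lem:sep}, the subsheaf $\pi_*M\subset V$ has the local basis
$t^{\max(a-b,0)}e_a$. These powers of $t$ add up to $0$ if $u\leq0$ and to
$1+\dots+u$ if $u>0$. This proves the formula for very negative $d_1$.

In general let $V'$ be the bundle belonging to $d_1-N$ in place of $d_1$, for
large $N$. It has rank $r+N+1-\epsilon$, and $V$ is the kernel of
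$V'\to G=\pi_*(L(Np_1)/L)$. Filtering $G$ by the order at $p_1$ gives
$\deg G=\sum_{k=d_1-N+1}^{d_1}k\psi_1$. In the holomorphic case replace $G$ by
the kernel of the residue map $G\to\OO_B$, which has the same degree and
contains the image of $V'$. Now the ranks of $V'$ and $G$ differ by $r$.

On each fibre the kernel has dimension at most $r$. For an irreducible fibre it
is $H^0(L)$. For $Y\cup Z$ it consists of differentials on $Z$ whose exponents
satisfy \eqref{eq:Z}, and also \eqref{eq:Y} with $\mu=1$ by
Lemma~\ref{lem:sep} for $V'$. These exponents therefore lie in $A(u)$. So
$V'\to G$ is onto, and $\deg V=\deg V'-\deg G=-\Lambda_{\ud}$.
\end{proof}

\subsection{Porteous' formula}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Replace $X$ by the semistable model of Lemma~\ref{lem:nonsep}. A local generator
of $K$ defines a derivation $\partial$ of $\OO_X$, equal to
$x\partial_x-y\partial_y$ for the generator $dx/x$ at a node. To a section $f$
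of $L$ assign, in a local trivialisation, the vector
$j(f)=(f,\partial f,\dots,\partial^rf)$. By the Leibniz rule these vectors
transform by triangular matrices. These define the usual locally free extension
$J$ of the bundle of principal parts across the nodes (see~\cite{GR}). It has
rank $m$ and graded pieces $K^k(-P)$ for $1\leq k\leq m$.

At each singular fibre take the good basis $(e_a)$, and let $E_a$ be the part of
the divisor of $e_a$ supported on that fibre. It is Cartier by (i). Define a
bundle $\tV$ on $X$ by replacing $\pi^*V=\bigoplus\OO\,e_a$ with
$\bigoplus\OO(E_a)\,e_a$ near each singular fibre. Then $e_a\mapsto j(e_a)$
defines a map $\tV\to J$ that is injective at every point of a singular fibre.
Away from the nodes this is (ii). At a node, if $e_a=x^by^{b'}f$ has slope
$s=b-b'$, the generator of $\OO(E_a)\,e_a$ maps to
\[
\big((\partial+s)^kf\big)_{0\leq k\leq r},\qquad
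\text{whose value at the node is }f(o)\,(1,s,\dots,s^r).
\]
These vectors are independent by (i) and Vandermonde's determinant.

So $\tV\to J$ degenerates only on smooth fibres. By Remark~\ref{rem:det} and
Porteous' formula \cite[Theorem 14.4]{Fulton},
\[
\hD=c_2(J-\tV)=c_2(J)-c_1(J)c_1(\tV)+\tfrac12c_1(\tV)^2+\operatorname{ch}_2(\tV).
\]
In $K$-theory, $\tV=\pi^*V+\sum(\OO(E_a)-\OO)$, summed over all singular fibres.
The class $c_1(J)=\binom{m+1}2K-mP$ has degree $m(mg-\epsilon)$ on a fibre. With
Lemma~\ref{lem:degree} we obtain
\begin{equation}\label{eq:port}
\hD=c_2(J)+m(mg-\epsilon)\Lambda_{\ud}
 +\sum_{\text{fibres}}\Big(-c_1(J)\cdot\sum_aE_a
 +\tfrac12\Big(\sum_aE_a\Big)^2+\tfrac12\sum_aE_a^2\Big).
\end{equation}
The second elementary symmetric function of $z+1,\dots,z+m$ is
\[
\rho+\binom m2z(z+m+1),\qquad\text{where }\rho=\frac{m(m^2-1)(3m+2)}{24}.
\]
By \eqref{eq:int} this gives
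\[
c_2(J)=\rho\Big(12\lambda-\delta_0-\sum\delta_{i:S}\Big)
 -\binom m2\sum_jd_j(d_j+m+1)\psi_j.
\]

At a fibre in $\Delta_{i:S}$ we have $E_a=-aY$. Write $\sigma=\sigma(u)$ and let
$a_0$ be the integer deleted from $\{u-r,\dots,u\}$. Then
$c_1(J)\cdot Y=m(mi-1)+\sigma+a_0$. So these fibres contribute to
\eqref{eq:port} the following multiple of $\delta_{i:S}$:
\[
m(mi-1)\sigma+\Big(a_0\sigma+\tfrac12\sigma^2-\tfrac12\sum_{a\in A(u)}a^2\Big)
 =m(mi-1)\sigma+\rho+\binom m2(u-m)(u+1).
\]
Here we used that the bracket is the second elementary symmetric function of
$u-r,\dots,u$.

At a fibre in $\Delta_0$ the $E_a$ are supported on the rational chain, where
$c_1(J)$ has degree zero. The self-intersection of such a divisor is
$-\ord\tau$ times the sum of the squares of its slopes at the nodes. At the
$k$th node the slopes are $r$ consecutive integers with mean
$z_k=\frac{r-1}2-k$. Their sum is $rz_k$, and the sum of their squares is
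$r(z_k^2+v)$, where $v=(r^2-1)/12$. Since $\sum_kz_k^2=rv$ and
$\ord\tau=\frac1r\ord t$, these fibres contribute
\[
-\frac1{2r}\sum_{k=0}^{r-1}\big(r^2z_k^2+rz_k^2+rv\big)\,\delta_0
 =-\frac{r(r+2)v}2\,\delta_0=-\binom{m+1}4\delta_0.
\]
Adding up, and using $\rho+\binom{m+1}4=(m^4-m^2)/6$, proves the proposition.
\end{proof}

\section{Pinch partition divisors and effective divisors in $\Mgbm$}

It remains to substitute. In Proposition~\ref{prop:main} the coefficients of
$\lambda$, $\psi_j$ and $\delta_{i:S}$ are
\begin{equation}\label{eq:coeff}
\begin{gathered}
\frac m2\big((m^2-1)(3m+2)-2(mg-\epsilon)\big),\qquad
\frac{md_j}2\big((mg-\epsilon)(d_j+1)-(m-1)(d_j+m+1)\big),\\
-m(mg-\epsilon)\binom{|u|+1}2+m(mi-1)\sigma(u)+\binom m2(u-m)(u+1).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}]
Take $m=2$. Then $\sigma(u)=u$ for $u\geq1$ and $\sigma(u)=u-1$ for $u\leq0$.
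The coefficients of $\lambda$, $\delta_0$ and $\psi_j$ are $24-4g+2\epsilon$,
$-2$ and $d_j\big((2g-\epsilon)(d_j+1)-d_j-3\big)$. That of $\delta_{i:S}$ is
\[
\begin{cases}
(\epsilon+1-2g)u^2+(4i-2g+\epsilon-3)u-2&u\geq1,\\
(\epsilon+1-2g)u^2+(4i+2g-\epsilon-3)u-4i&u\leq0.
\end{cases}
\]
For $\epsilon=2$, passing to the other side of the node replaces $(i,u)$ by
$(g-i,1-u)$ and interchanges the two lines. We may therefore always use the
first, and $u=i-s$ gives the first formula of the theorem. For $\epsilon=1$ and
$d_1\leq-3$ we get the second. For $d_1=-2$ we subtract
$\Lambda_{0,d_2,\dots,d_n}$, by \eqref{eq:hat} and Section~\ref{sec:known}, and
get the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $n=1$. Since $\delta_i=\delta_{u:\emptyset}$ with $u=g-i$, its coefficient
in $\hD$ is
\[
-m(mg-\epsilon)\binom{u+1}2+m(mu-1)\sigma(u)+\binom m2(u-m)(u+1),
\]
where $\sigma(u)=mu-\binom m2-\max(u-r,0)$. For $\epsilon=2$, $r=k$ and
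$d_1=g-k$ we have $\hD=D$. This expression and \eqref{eq:coeff} give the first
class, the two ranges of $i$ being $u\geq k$ and $u<k$. For $\epsilon=1$,
$m=g+h$ and $d_1=-h$ we always have $u\leq r$, and the coefficients of $\psi$
and $\delta_i$ in $\hD$ simplify to
\[
\tfrac12gm^2h^2\qquad\text{and}\qquad-\tfrac12um^2\big(h^2+i(g+2h+1)\big).
\]
By \eqref{eq:hat} we have $D=\hD-(g+1)W$, which gives the second class.
\end{proof}

\section{Appendix: The two corrections}\label{sec:appendix}

Both corrections concern the formulas displayed in the arXiv version
of~\cite{Mullane}. Both agree with the pullback relations derived there.

\subsection{The range of summation in Theorem~\ref{thm:coupled}}
In~\cite{Mullane}, the sums that we take over the $\delta_{i:\emptyset}$ are
printed as sums over $\delta_{i:S}$ with $|d_S|=0$. Read literally, this includes
non-empty proper subsets $S$ whose weights cancel. The proof of
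Proposition~\ref{prop:theta} shows that these $\delta_{i:S}$ have coefficient
zero. For a check, take $\ud=(3,-3,3,-3)$ and glue on a rational tail carrying
the first two points. By \cite[Section 5]{Mullane} the divisor pulls back to
$\varphi_1^*D^2_{3,-3,2^{g-1}}$. This has no $\psi_1$ term, so the coefficient
of $\delta_{0:\{1,2\}}=\delta_{g:\{3,4\}}$ must vanish. The literal reading
would give $-2^{g-1}(2^g-1)$.

\subsection{The last coefficient in Theorem~\ref{thm:one}}
In \cite[Section 3.3]{Mullane} the class is obtained from the relation
\[
D^1_{-h,m,1^{g-2}}=\pi^*R-(m^2h-h+1)W,
\]
where $R$ is the residual divisor in genus $m=g+h$ and $\pi$ is a gluing map.
This relation gives exactly our $c_i$. The polynomial printed there is instead
the coefficient of $\delta_i$ in $\pi^*R+(m^2h-h+1)W$. For example, when $g=h=2$
the class is $55\psi+395\lambda-40\delta_0-85\delta_1$, whereas the printed
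formula has $-147\delta_1$.

\end{document}
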